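# A short proof of the logarithmic boundary singularity of moments for the linearized Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hsia studied the stationary linearized Boltzmann equation in a slab with a cutoff hard potential. They proved that the derivative of each moment equals $-c\ln x+O(1)$ at distance $x$ from the wall, with an explicit constant $c$. We give a short elementary proof. Two pointwise estimates show that only normal velocities between $x$ and $1$ contribute to the singularity, and the logarithm is $\int_x^1 dv/v$. The same proof covers Maxwell molecules and soft potentials with $\gamma>-1$, and it needs no tangential regularity of the boundary data.

## 1. Setting and statement

Write a velocity as $\zeta=(v,\eta)\in\mathbb R\times\mathbb R^2$. Put $\langle\zeta\rangle=1+|\zeta|$ and $\mu=\pi^{-3/4}e^{-|\zeta|^2/2}$. Let $L$ be the Boltzmann collision operator, linearized by $F=\mu^2+\mu f$, for a nonzero cross-section
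$$
B=|V|^\gamma\beta(\theta),\qquad 0\le\beta(\theta)\le C\cos\theta\sin\theta,\qquad -1<\gamma\le1 .
$$
Then $Lf=Kf-\nu f$, where $\nu(\zeta)>0$ and $Kf(\zeta)=\int k(\zeta,\zeta_*)f(\zeta_*)\,d\zeta_*$. We use only the following bounds, in which $u=\zeta_*-\zeta$:
$$
\nu+\frac1\nu+|\nabla\nu|\le C\langle\zeta\rangle,\qquad
|k|\le C\,\frac{e^{-|u|^2/8}}{|u|},\qquad
|\nabla_\zeta k|\le C\langle\zeta\rangle\frac{e^{-|u|^2/8}}{|u|^2}.
\tag{1}
$$
These are crude forms of standard estimates going back to Grad and Caflisch [9, 1]; see also [4, §1]. They concern only the collision operator. For completeness they are proved in the appendix.

As in [5], a *solution* of $v\,\partial_xf=Lf$ on $[0,l]$ is a measurable function satisfying
$$
f(x,\zeta)=e^{-\nu(x-x_0)/v}f(x_0,\zeta)+\int_{x_0}^x\frac1v\,e^{-\nu(x-s)/v}Kf(s,\zeta)\,ds,
\tag{2}
$$
where $x_0=0$ if $v>0$ and $x_0=l$ if $v<0$. For a multi-index $\alpha$, set
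$$
\phi_\alpha=\zeta^\alpha\mu,\qquad
\sigma_\alpha(x)=\int\phi_\alpha(\zeta) f(x,\zeta)\,d\zeta,\qquad
A_\alpha=\prod_{i=1}^3\Big(\frac{2\alpha_i}{e}\Big)^{\alpha_i/2},
$$
with $0^0=1$. Let $S=(0,1)\times\mathbb R^2$.

**Theorem.** *Let $-1<\gamma\le1$ and $1<p\le\infty$. Let $f$ be a solution for which*
$$
M=\sup_{0\le x\le l}\|\nu^{1/2}f(x,\cdot)\|_{L^2}+\|f(0,\cdot)\|_{L^\infty(v>0)}+\|f(l,\cdot)\|_{L^\infty(v<0)}
$$
*and $D=\|\partial_vf(0,\cdot)\|_{L^p(S)}$ are finite. Then $\sigma_\alpha\in C^1(0,l)$, the limit $Lf(0,0^+,\eta)=\lim_{v\downarrow0}Lf(0,v,\eta)$ exists for almost every $\eta$, and*
$$
\big|\sigma_\alpha'(x)+c_\alpha\ln x\big|\le CA_\alpha(M+D)\qquad\text{for }0<x\le\min\{1,l/2\},
\tag{3}
$$
*where*
$$
c_\alpha=\int_{\mathbb R^2}\phi_\alpha(0,\eta)\,Lf(0,0^+,\eta)\,d\eta .
$$
*The constant $C$ depends only on $B$, $l$ and $p$. In particular it is independent of $\alpha$.*

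Changing $f(x,\cdot)$ on a null set affects neither $Kf$ nor $\sigma_\alpha$. We therefore take the incoming data bounded everywhere, $f(0,\cdot,\eta)$ absolutely continuous on $(0,1)$ for almost every $\eta$, and (2) valid whenever $v\ne0$.

The theorem contains the main theorem of Chen and Hsia [5]. They assume $0<\gamma\le1$ and $\nabla f(0,\cdot)\in L^p(v>0)$, and their error term is
$$
O\big(A_\alpha(1+M+\|\nabla f(0,\cdot)\|_{L^p(v>0)})\big).
$$
Their formula is printed with $|\sigma_\alpha'|$ on the left. Replacing $f$ by $-f$ shows that the bars are a misprint, and their Section 3 derives the signed formula. From (3) we also get $|\sigma_\alpha'|=-|c_\alpha|\ln x+O(A_\alpha(M+D))$, which is the printed formula when $c_\alpha\ge0$.

## 2. Earlier work and what is new

For thermal transpiration, the logarithmic singularity was studied by Takata and Funagane [11] and by Chen, Liu and Takata [6]. I-K. Chen [3] proved the asymptotic formula for hard spheres with Hölder continuous boundary data. Chen and Hsia [5] treated cutoff hard potentials, and theirs is the only proof I know in that generality. More recently, H. Chen [2] proved a weighted $C^1$ bound for a nonlinear hard-sphere boundary layer. That result is an upper bound and does not identify the singular term.

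The proof in [5] (I refer throughout to the arXiv version) has two parts, and both are replaced here.

* **The remainder.** In [5], the increment of $Kf$ in $x$ is split into four terms. Two are handled by a weighted $L^2$ lemma modelled on Golse and Poupaud [8], which requires $\gamma>0$. The other two are estimated only in a weak sense, by duality, $L^1$–$L^\infty$ interpolation, and interpolation between two decay estimates for $K$.

  Here the whole increment is bounded pointwise by one integral that factorizes. This is possible because we allow all estimates to grow polynomially in $\zeta$. The Gaussian in $\phi_\alpha$ absorbs the loss.

* **The singular term.** In [5], this is evaluated using spherical coordinates, an integration by parts, the expansion and global bounds of the exponential integral, and an $x$-dependent cutoff in $|\zeta|$.

  Here we cut the $v$-integral at $v=x$. No exponential remains, and the errors reduce to $\int_0^1t^{-1/2}dt$.

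The wider range of $\gamma$ and the weaker hypothesis on the data require no extra argument.

Several ideas are borrowed. Bounding $f$ first, and subtracting $Kf(x,\zeta)$ inside (2) in order to use Hölder continuity in $x$, are as in [5]. For hard spheres, that Hölder continuity was proved in [3]. Our derivation of it is an elementary instance of velocity averaging [7]. Singular weights in the normal velocity are integrated against Grad's kernel in [10, 2], and the scale $|v|\sim x$ appears in the weight of [2]. No result from these papers is used below.

## 3. Proof of the theorem

By linearity, assume $M+D\le1$. We write
$$
X\lesssim Y\quad\text{if}\quad |X|\le C\langle\zeta\rangle^nY
$$
for some absolute constant $n$ and some $C=C(B,l)$. Since $\langle\zeta_*\rangle\le\langle\zeta\rangle\langle u\rangle$, the Gaussians in (1) let such powers pass through $K$.

Let $d=|x-x_0|$ be the distance from the wall at which the velocity $\zeta$ enters. The proof rests on two estimates:
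$$
Lf(x,\zeta)-Lf(0,\zeta)\lesssim\Big(\frac{x}{|v|}\Big)^{1/2},
\tag{A}
$$
$$
Lf(x,\zeta)\lesssim\min\Big\{1,\Big(\frac{|v|}{d}\Big)^{1/2}\Big\}.
\tag{B}
$$
Thus $Lf$ is close to its wall value when $v\gg x$, and close to zero when $|v|\ll d$.

### Step 1. Hölder continuity in $x$, and (A)

By Cauchy–Schwarz and (1),
$$
|Kf(x,\zeta)|\le\Big(\int \frac{k(\zeta,\zeta_*)^2}{\nu(\zeta_*)}\,d\zeta_*\Big)^{1/2}\lesssim1 .
$$
Then (2) gives $f\lesssim1$, and hence $Lf\lesssim1$. Also by (2), $f$ is absolutely continuous in $x$ with $\partial_xf=Lf/v$. Therefore
$$
f(x,\zeta)-f(s,\zeta)\lesssim\min\Big\{1,\frac{|x-s|}{|v|}\Big\}\le\frac{|x-s|^{1/2}}{|v|^{1/2}} .
\tag{4}
$$
Applying $K$ removes the singular factor. Indeed, since $|u|\ge|\eta_*-\eta|$,
$$
\int|k(\zeta,\zeta_*)|\,\frac{\langle\zeta_*\rangle^n}{|v_*|^{1/2}}\,d\zeta_*
\lesssim\int_{\mathbb R}\frac{e^{-(v_*-v)^2/9}}{|v_*|^{1/2}}\,dv_*
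\int_{\mathbb R^2}\frac{e^{-|\eta_*-\eta|^2/9}}{|\eta_*-\eta|}\,d\eta_*\le C .
$$
Hence
$$
Kf(x,\zeta)-Kf(s,\zeta)\lesssim|x-s|^{1/2}.
\tag{5}
$$
Take $s=0$ in (4) and (5), and note that $1\lesssim|v|^{-1/2}$. This proves (A).

### Step 2. Proof of (B)

Substitute $s=x-tv/\nu$ in (2), put $T=\nu d/|v|$, and use $1=e^{-T}+\int_0^Te^{-t}dt$. Suppressing the argument $\zeta$, we get
$$
Lf(x)=e^{-T}\big[Kf(x)-\nu f(x_0)\big]+\int_0^Te^{-t}\big[Kf(x)-Kf(x-tv/\nu)\big]\,dt .
$$
The first term is $\lesssim e^{-T}\le T^{-1/2}\lesssim(|v|/d)^{1/2}$. By (5), the second is $\lesssim|v|^{1/2}\int_0^\infty t^{1/2}e^{-t}dt$. Since $d\le l$ and $Lf\lesssim1$, this proves (B).

### Step 3. Cutting at $v=x$

The factors of $A_\alpha$ are $a_j=(2j/e)^{j/2}=\max_t|t|^je^{-t^2/4}$. For $0\le v\le1$ we have $|\partial_v(v^je^{-v^2/2})|\le j+1\le2^j\le3a_j$, where the last inequality follows by taking $t=2$. So $\phi=\phi_\alpha/A_\alpha$ satisfies, for every $\alpha$,
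$$
|\phi|\le e^{-|\zeta|^2/4}\ \text{ on }\mathbb R^3,\qquad
|\partial_v\phi|\le3e^{-|\eta|^2/4}\ \text{ on }S .
\tag{6}
$$

By (4) and (5), $\partial_xf=Lf/v$ is continuous in $x$. By (B) and (6), $|\phi\,\partial_xf|\le C(d|v|)^{-1/2}e^{-|\zeta|^2/8}$. Dominated convergence gives $\sigma_\alpha\in C^1(0,l)$ and
$$
\frac{\sigma_\alpha'(x)}{A_\alpha}=\int_{\mathbb R}G(x,v)\,\frac{dv}v,
\qquad G(x,v)=\int_{\mathbb R^2}\phi(v,\eta)\,Lf(x,v,\eta)\,d\eta .
$$
Integrating (B) and (A) against $\phi$ in $\eta$ gives
$$
|G(x,v)|\le Ce^{-v^2/8}\min\{1,(|v|/d)^{1/2}\},\qquad
|G(x,v)-G(0,v)|\le C(x/|v|)^{1/2}.
$$
Let $0<x\le\min\{1,l/2\}$. The range $v>1$ contributes $O(1)$. So does the range $v<0$, where $d\ge l/2$.

For $0<v<1$ we have $d=x$. Replace $G(x,v)$ by $0$ when $v<x$, and by $G(0,v)$ when $v>x$. The error is at most
$$
C\int_0^x\Big(\frac vx\Big)^{1/2}\frac{dv}v+C\int_x^\infty\Big(\frac xv\Big)^{1/2}\frac{dv}v=4C .
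$$
Therefore
$$
\frac{\sigma_\alpha'(x)}{A_\alpha}=\int_x^1G(0,v)\,\frac{dv}v+O(1).
\tag{7}
$$

### Step 4. The logarithm

The bound on $\nabla_\zeta k$ in (1) is integrable in $\zeta_*$, and $f\lesssim1$. By the fundamental theorem of calculus and Fubini's theorem, $Kf(0,\zeta)$ is locally Lipschitz in $v$, with $\partial_vKf(0,\zeta)\lesssim1$.

Hence, for almost every $\eta$, the function $Lf(0,\cdot,\eta)$ is absolutely continuous on $(0,1)$ with integrable derivative, and so has a limit at $0^+$. By dominated convergence, $G(0,0^+)=c_\alpha/A_\alpha$. The product rule, (1) and (6) give
$$
\big|\partial_v\big(\phi\,Lf(0,\cdot)\big)\big|\le Ce^{-|\eta|^2/8}\big(1+|\partial_vf(0,\cdot)|\big)\quad\text{on }S .
$$
Integrate this over $(0,v)\times\mathbb R^2$ and apply Hölder's inequality:
$$
|G(0,v)-c_\alpha/A_\alpha|\le Cv^{1-1/p}\qquad(0<v<1).
$$
Insert this in (7). Since $\int_x^1dv/v=-\ln x$ and $\int_0^1v^{-1/p}dv<\infty$, we obtain (3). ∎

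**Remark.** Steps 1–3 use only $M<\infty$. So (7) holds for merely bounded incoming data, with error $O(M)$. For such data and any constant $c$, the formula $\sigma_\alpha'(x)=-c\ln x+O(1)$ holds if and only if $\int_x^1(A_\alpha G(0,v)-c)\,dv/v$ stays bounded as $x\downarrow0$.

## Appendix. Proof of the standard bounds (1)

This follows Grad's computation [9]. The corresponding facts are quoted without proof in [5]. No smoothness of $\beta$ is needed.

Let $V=\zeta_*-\zeta$, and let $\omega$ be the unit vector with polar angles $(\theta,\epsilon)$ about $V$. Put $\zeta'=\zeta+(\omega\cdot V)\omega$ and $\zeta_*'=\zeta_*-(\omega\cdot V)\omega$. With the usual notation for values at these velocities,
$$
Lf=\int_{\mathbb R^3}\int_0^{2\pi}\!\!\int_0^{\pi/2}\mu_*\big(\mu_*'f'+\mu'f_*'-\mu f_*-\mu_*f\big)\,|V|^\gamma\beta(\theta)\,d\theta\,d\epsilon\,d\zeta_* .
$$

**The collision frequency.** The last term gives $\nu=\beta_0\,|\cdot|^\gamma*\mu^2$, with $\beta_0=2\pi\int_0^{\pi/2}\beta>0$. Since $|V|^\gamma\le|V|^{-1}+|V|$ and derivatives can be put on $\mu^2$, we get $\nu+|\nabla\nu|\le C\langle\zeta\rangle$.

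The set $\{\zeta_*:|\zeta_*|\le2,\ |V|\ge1\}$ has volume bounded below, and on it $|V|^\gamma\ge1/(2\langle\zeta\rangle)$. Hence $1/\nu\le C\langle\zeta\rangle$.

**The kernel.** The substitution $(\theta,\epsilon)\mapsto(\pi/2-\theta,\epsilon+\pi)$ exchanges $\zeta'$ and $\zeta_*'$. So the first two terms combine into the first one, with $\beta(\theta)$ replaced by
$$
\beta(\theta)+\beta(\pi/2-\theta)=b(\theta)\cos\theta\sin\theta,\qquad 0\le b\le C .
$$
In this term write $V=u+z$, where $u=\zeta'-\zeta$ and $z\perp u$, and put $m=\zeta+u/2$. Then $\cos\theta=|u|/|u+z|$, and
$$
\sin\theta\,d\theta\,d\epsilon\,dV=d\omega\,dV=\frac{dz\,du}{|u|^2},\qquad
\mu_*\mu_*'=\pi^{-3/2}e^{-|u|^2/4}e^{-|m+z|^2}.
$$
In the third term take $u=V$, so that $\mu\mu_*=\pi^{-3/2}e^{-|u|^2/4}e^{-|m|^2}$. Altogether,
$$
k(\zeta,\zeta+u)=\pi^{-3/2}e^{-|u|^2/4}\Big(\frac{J(m,u)}{|u|}-\beta_0|u|^\gamma e^{-|m|^2}\Big),
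\tag{8}
$$
where
$$
J(m,u)=\int_{u^\perp}e^{-|m+z|^2}\,|u+z|^{\gamma-1}\,b(\theta)\,dz .
$$
Since $-2<\gamma-1\le0$, we have $|u+z|^{\gamma-1}\le|z|^{\gamma-1}$. Splitting at $|z|=1$ gives
$$
\int_{u^\perp}e^{-|m+z|^2/2}\,|z|^{\gamma-1}\,dz\le C
\tag{9}
$$
uniformly in $m$ and $u$. Thus $0\le J\le C$, and (8) gives the bound on $k$.

**The gradient.** Let $\lambda>0$ and let $R$ be a rotation. The map $(u,z)\mapsto(\lambda Ru,\lambda Rz)$ preserves $\theta$, so
$$
J(m,\lambda Ru)=\lambda^{\gamma+1}\int_{u^\perp}e^{-|m+\lambda Rz|^2}\,|u+z|^{\gamma-1}\,b(\theta)\,dz .
$$
The right side is smooth in $(m,\lambda,R)$, so $J$ is smooth for $u\ne0$. Differentiating in $\lambda$ and $R$ at $\lambda=1$, $R=I$ gives the radial and angular derivatives in $u$. Using $\langle z\rangle\le\langle m\rangle\langle m+z\rangle$ and (9), we find
$$
|\nabla_mJ|+|u|\,|\nabla_uJ|\le C\int_{u^\perp}\langle z\rangle\langle m+z\rangle\,e^{-|m+z|^2}|z|^{\gamma-1}\,dz\le C\langle m\rangle .
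$$
With the second argument of $k$ fixed, $\nabla_\zeta=\frac12\nabla_m-\nabla_u$. So (8) gives
$$
|\nabla_\zeta k|\le C\langle m\rangle\langle u\rangle^4|u|^{-2}e^{-|u|^2/4}.
$$
Since $\langle m\rangle\le\langle\zeta\rangle\langle u\rangle$, the last bound in (1) follows. ∎

## References

1. R. E. Caflisch, *The Boltzmann equation with a soft potential. I. Linear, spatially-homogeneous*, Comm. Math. Phys. 74 (1980), 71–95.
2. H. Chen, *On regularity of a kinetic boundary layer*, arXiv:2406.06916.
3. I-K. Chen, *Boundary singularity of moments for the linearized Boltzmann equation*, J. Stat. Phys. 153 (2013), 93–118.
4. I-K. Chen, *Regularity of stationary solutions to the linearized Boltzmann equations*, arXiv:1604.03653.
5. I-K. Chen and C.-H. Hsia, *Singularity of macroscopic variables near boundary for gases with cut-off inverse-power potential*, arXiv:1406.5806. Journal version: *Singularity of macroscopic variables near boundary for gases with cutoff hard potential*, SIAM J. Math. Anal. 47 (2015).
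6. I-K. Chen, T.-P. Liu and S. Takata, *Boundary singularity for thermal transpiration problem of the linearized Boltzmann equation*, Arch. Ration. Mech. Anal. 212 (2014), 575–595.
7. F. Golse, P.-L. Lions, B. Perthame and R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988), 110–125.
8. F. Golse and F. Poupaud, *Stationary solutions of the linearized Boltzmann equation in a half-space*, Math. Methods Appl. Sci. 11 (1989), 483–502.
9. H. Grad, *Asymptotic theory of the Boltzmann equation, II*, in Rarefied Gas Dynamics, Vol. I, Academic Press, 1963, 26–59.
10. Y. Guo, C. Kim, D. Tonon and A. Trescases, *Regularity of the Boltzmann equation in convex domains*, Invent. Math. 207 (2017), 115–290.
11. S. Takata and H. Funagane, *Singular behaviour of a rarefied gas on a planar boundary*, J. Fluid Mech. 717 (2013), 30–47.
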